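\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Z}{\mathbb Z}

\title[MLS rigidity via ping-pong]{Marked Length Spectrum Rigidity for Contracting Actions via Ping-Pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan, Xu and Yang proved that two isometric actions of a group on geodesic spaces, each with a pair of weakly independent contracting elements, have roughly isometric orbits as soon as their marked length spectra agree. This paper gives a short proof of their theorem, starting from the definitions. The theory of admissible paths is replaced by one observation: if an isometry and its inverse both move every point of a set farther from the basepoint, then the isometry moves that set off itself. We also prove the sharpest form of the theorem, in which the spectra are compared by inequalities, and only on simultaneously contracting elements. Neither the spaces nor the actions need be proper.
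\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

On a closed negatively curved manifold, the lengths of closed geodesics define a function on the conjugacy classes of the fundamental group. This function is conjectured to determine the metric \cite{BK85}, and Otal \cite{Ota90} and Croke \cite{Cro90} showed that it does so on surfaces.

The function makes sense for any isometric action of a group $G$ on a metric space $(X,d)$. With a basepoint $o\in X$, put
\[
\ell_d(g)=\lim_{n\to\infty}\frac{d(o,g^no)}{n}.
\]
One calls $\ell_d$ the \emph{marked length spectrum} (MLS) of the action. It does not see bounded changes in the distances between orbit points, so the natural rigidity problem is the following one.

\begin{question}\label{que}
Does the MLS of an action determine the distances $d(go,ho)$, for $g,h\in G$, up to a uniform additive error?
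\end{question}

This point of view is due to Furman \cite{Fur02}, who treated hyperbolic groups. Fujiwara \cite{Fuj13} and Nguyen--Wang \cite{NW22} treated relatively hyperbolic groups. For hyperbolic groups, Cantrell--Reyes \cite{CR22} showed further that the extremal ratios of two spectra are the optimal quasi-isometry constants between the two metrics.

\subsection{MLS rigidity for actions with contracting property}

Wan, Xu and Yang \cite{WXY} answered Question~\ref{que} for all actions with \emph{contracting property}, that is, with two weakly independent contracting elements (Definition~\ref{def:contracting}). Examples are actions of general type on hyperbolic geodesic spaces, non-elementary proper actions on proper CAT(0) spaces with a rank-one element, and the actions of mapping class groups on Teichm\"uller spaces. Our purpose is to give a simpler proof of their main result \cite[Theorems 1.5 and 5.1]{WXY}.

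\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $G\curvearrowright(X_1,d_1)$ and $G\curvearrowright(X_2,d_2)$ be isometric actions with contracting property on geodesic spaces, and let $o_i\in X_i$. If $\ell_{d_1}=\ell_{d_2}$, then $go_1\mapsto go_2$ is well defined up to a bounded error and is a rough isometry $Go_1\to Go_2$.
\end{theorem}

We prove it in the quantitative form of \cite[Theorems 1.6 and 5.2]{WXY}. Write $\SC(G)$ for the set of elements that are contracting in both actions.

\begin{theorem}[Theorem~\ref{thm:ineq}]\label{intro:ineq}
For two actions as above, let $\lambda_1,\lambda_2\ge0$ satisfy
$\lambda_1\ell_{d_2}\le\ell_{d_1}\le\lambda_2\ell_{d_2}$
on $G$, or merely on $\SC(G)$. Then there is $L\ge0$ such that
\[
\lambda_1d_2(go_2,ho_2)-L\le d_1(go_1,ho_1)\le\lambda_2d_2(go_2,ho_2)+L\qquad\text{for all }g,h\in G.
\]
\end{theorem}

\subsection{Key technique: Ping-pong Lemma}

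As in \cite{WXY}, rigidity follows in one line once displacement is bounded by the stable lengths of finitely many perturbations.

\begin{lemma}[Corollary~\ref{cor:perturb}]\label{intro:perturb}
For an action $G\curvearrowright(X,d)$ with contracting property, there are a set $F\subseteq G$ of at most nine elements and a constant $K'$ such that
\[
d(o,go)\le\max_{f\in F}\ell_d(gf)+K'\qquad\text{for all }g\in G.
\]
\end{lemma}

Estimates of this type go back to Abels--Margulis--Soifer \cite{AMS95} and Benoist \cite{Ben97} for linear groups. See \cite{DGLM} for hyperbolic groups and \cite{KP25} for simultaneous actions on hyperbolic spaces. For contracting elements the estimate is \cite[Corollaries 3.4 and 4.8]{WXY}. What is new here is its proof.

The proofs known to us in the contracting setting rest on a local-to-global principle for long chains of contracting axes. In \cite{WXY} this is Yang's theory of admissible paths, namely their fellow travel property \cite{Yang14}, their contraction, and the Extension Lemma \cite{Yang19}. Choi's aligned sequences \cite{Choi} play a similar role in the study of translation lengths along random walks. To handle two actions at once, \cite{WXY} also constructs an infinite independent family in $\SC(G)$. Cui--Wan \cite{CW25} extend that construction to finitely many actions by an induction with several cases.

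We use none of these tools, and we look only at the two given axes through $o$. Let $a,b$ be the given contracting elements, and let $V$ be the set of points whose projection to the axis of $b$ is near $o$. Suppose that $go$ and $g^{-1}o$ both project far from $o$ on the axis of $a$. Then $g$ and $g^{-1}$ both increase the distance to $o$ of every point outside $V$, by about $d(o,go)$. Since $g^{-1}$ undoes $g$, this forces $g(X\setminus V)\subseteq V$. A fixed power $t$ of $b$ sends $V$ back into $X\setminus V$, so the gain is repeated at every application of $gt$. Finally, most ways of multiplying an arbitrary element on both sides by powers of $a$ produce such a $g$.

The word ``most'' also takes care of $\SC(G)$. We multiply together the perturbations made for the separate actions, and a union bound shows that one product works for all of them.

\begin{remark}
Several ingredients are borrowed. The ping-pong is Klein's, and the inclusion $g(X\setminus V)\subseteq V$ is a coarse form of the basic property of isometric circles \cite{Ford}. Lemmas~\ref{lem:entry}--\ref{lem:two} are standard facts on projections; compare \cite[Section 2.2 and Lemma 3.1]{WXY}, and note that the last is a form of Behrstock's inequality \cite{Beh06}. Two-sided multiplication is used to control projections in \cite[Lemma 3.2]{AC20}. The second half of the proof of Lemma~\ref{lem:contracting} is the known argument that constricting maps are contracting \cite{Sis18,ACT15}. Finite sets in which most elements work are familiar as Schottky sets \cite{Gou22,Choi}, and pigeonhole counts on products appear in \cite{CW25}. Everything we need is proved below.
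\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions and three lemmas on projections. Section~\ref{sec:pp} proves the Ping-pong Lemma and Lemma~\ref{intro:perturb}. Section~\ref{sec:sc} produces simultaneously contracting elements. It is needed only when the hypothesis of Theorem~\ref{intro:ineq} is restricted to $\SC(G)$, and can be skipped for Theorem~\ref{intro:main}. Both theorems are deduced in Section~\ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

Let $G$ act by isometries on a geodesic space $(X,d)$ with basepoint $o$. Write $|x|=d(o,x)$ for $x\in X$, and $|g|=|go|$ and $\ell(g)=\ell_d(g)$ for $g\in G$. The limit defining $\ell$ exists by subadditivity. It is independent of $o$ and invariant under conjugation, and
\begin{equation}\label{eq:stable}
|n|\,\ell(g)\le|g^n|\le|n|\,|g|\qquad(n\in\Z).
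\end{equation}
By the triangle inequality, if a geodesic from $x$ to $y$ passes within $c$ of a point $z$, then
\begin{equation}\label{eq:near}
d(x,y)\ge d(x,z)+d(z,y)-2c.
\end{equation}

For $Y\subseteq X$, let $N_r(Y)=\{x:d(x,Y)\le r\}$ and $\pi_Y(x)=\{p\in Y:d(x,p)=d(x,Y)\}$. By \eqref{eq:stable}, the map $n\mapsto h^no$ is a quasi-isometric embedding exactly when $\ell(h)>0$. In that case bounded subsets of $Y=\langle h\rangle o$ are finite, so $\pi_Y(x)$ is never empty.

\begin{definition}\label{def:contracting}
An element $h\in G$ is \emph{contracting}, with constant $C>0$, if $\ell(h)>0$ and the orbit $Y=\langle h\rangle o$ satisfies $\diam\pi_Y(\gamma)\le C$ for every geodesic segment $\gamma$ with $d(\gamma,Y)\ge C$. Contracting elements $a,b$ are \emph{weakly independent} if $N_r(\langle a\rangle o)\cap N_r(\langle b\rangle o)$ is bounded for every $r$. The action has \emph{contracting property} if such a pair exists.
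\end{definition}

\begin{remark}
For non-proper spaces, \cite{WXY} uses the larger projection $\{p\in Y:d(x,p)\le d(x,Y)+1\}$. An element that is contracting in that sense is contracting in ours. The one place where we must prove that an element is contracting is Lemma~\ref{lem:contracting}, and there we do so for the larger projection. Our results therefore hold with either convention.
\end{remark}

\subsection{Projections to a contracting axis}

Let $h$ be contracting with constant $C$, and let $Y=\langle h\rangle o$. The first point of a geodesic that lies in $N_C(Y)$ is called its \emph{entry point}.

\begin{lemma}\label{lem:entry}
\leavevmode
\begin{enumerate}
\item If a geodesic starting at $x$ meets $N_C(Y)$, its entry point is within $2C$ of every $p\in\pi_Y(x)$.
\item A geodesic with both endpoints in $N_C(Y)$ is contained in $N_{3C}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
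(1) Let $u$ be the entry point. If $u=x$, then $d(u,p)\le C$. Otherwise the segment from $x$ to $u$ is at distance $C$ from $Y$, so any $q\in\pi_Y(u)$ satisfies $d(u,q)\le C$ and $d(q,p)\le C$.

(2) A point $v$ of the geodesic divides it into two geodesics starting at $v$. By (1), their entry points are at most $4C$ apart. As $v$ lies between them, it is within $2C$ of one of them.
\end{proof}

The ping-pong sets will be of the form
\[
V_h(r)=\{x\in X:\ |p|\le r\text{ for all }p\in\pi_Y(x)\},\qquad r\ge0.
\]
They contain $o$ and increase with $r$.

\begin{lemma}\label{lem:sets}
\leavevmode
\begin{enumerate}
\item If $|x|\le r/2$, then $x\in V_h(r)$.
\item If $N\ell(h)>2r$, the translates $h^{jN}V_h(r)$, $j\in\Z$, are pairwise disjoint.
\item Every geodesic from $V_h(r)$ to $X\setminus V_h(r+C)$ passes within $r+2C$ of $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p\in\pi_Y(x)$ we have $d(x,p)\le|x|$, so $|p|\le2|x|$.

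(2) The projection commutes with $h$. So if $x\in h^iV_h(r)\cap h^jV_h(r)$, any $p\in\pi_Y(x)$ is within $r$ of both $h^io$ and $h^jo$. Then $|i-j|\,\ell(h)\le2r$ by \eqref{eq:stable}.

(3) The initial and terminal points have projections $p$ and $q$ with $|p|\le r$ and $|q|>r+C$. Since $d(p,q)>C$, the geodesic meets $N_C(Y)$. Its entry point is within $2C$ of $p$.
\end{proof}

The next lemma is the only place where independence is used.

\begin{lemma}\label{lem:two}
If $a,b$ are weakly independent contracting elements, then $X=V_a(\tau)\cup V_b(\tau)$ for some $\tau\ge0$.
\end{lemma}

\begin{proof}
Let $C$ be a contraction constant for both $A=\langle a\rangle o$ and $B=\langle b\rangle o$, and put $\tau=2C+\diam(N_{3C}(A)\cap N_{3C}(B))$. A geodesic from $x\in X$ to $o$ enters $N_C(A)$ at a point $u$ and $N_C(B)$ at a point $v$. By symmetry, suppose that $v$ lies between $u$ and $o$. Lemma~\ref{lem:entry}(2) gives $v\in N_{3C}(A)$. Thus $v$ and $o$ both lie in $N_{3C}(A)\cap N_{3C}(B)$, and $|v|\le\tau-2C$. By Lemma~\ref{lem:entry}(1), $x\in V_b(\tau)$.
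\end{proof}

\section{Ping-pong lemma}\label{sec:pp}

In this section the action has contracting property. Fix weakly independent contracting elements $a,b$ with a common constant $C$, and take $\tau$ from Lemma~\ref{lem:two}.

\begin{convention}\label{conv}
Put $c=\tau+2C$, $V=V_b(\tau+C)$ and $W=V_b(\tau+2C)$, so that $o\in V\subseteq W$. Using Lemma~\ref{lem:sets}(2) twice, choose in turn
\begin{itemize}
\item a power $t$ of $b$ with $tW\cap W=\varnothing$, and set $K=2c+|t|$ and $P=V_a(2K)$;
\item a power $s$ of $a$ such that the sets $s^jP$, $j\in\Z$, are pairwise disjoint.
\end{itemize}
Call $g\in G$ \emph{good} if neither $go$ nor $g^{-1}o$ lies in $P$.
\end{convention}

Since $2K\ge\tau$, Lemmas~\ref{lem:sets}(1) and~\ref{lem:two} show that a good element satisfies
\begin{equation}\label{eq:good}
|g|>K\qquad\text{and}\qquad go,\ g^{-1}o\in V_b(\tau).
\end{equation}

\begin{lemma}[Ping-pong Lemma]\label{lem:pp}
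If $g$ is good, then $gtW\subseteq V$ and $\ell(gt)\ge|g|-K>0$.
\end{lemma}

\begin{proof}
Let $y\notin V$. By \eqref{eq:good} and Lemma~\ref{lem:sets}(3), geodesics from $go$ and from $g^{-1}o$ to $y$ pass within $c$ of $o$. Hence \eqref{eq:near} gives, for both signs,
\begin{equation}\label{eq:gain}
|g^{\pm1}y|=d(g^{\mp1}o,y)\ge|y|+|g|-2c>|y|.
\end{equation}
If $gy$ were also outside $V$, we could apply \eqref{eq:gain} to it and obtain $|y|<|gy|<|g^{-1}gy|=|y|$. Therefore $gy\in V$.

Now let $x\in W$. Then $tx\notin W$, so we may take $y=tx$. We find that $gtx\in V\subseteq W$ and
\[
|gtx|\ge|tx|+|g|-2c\ge|x|+|g|-K.
\]
Starting from $x=o$ and iterating gives $|(gt)^n|\ge n(|g|-K)$ for all $n\ge1$.
\end{proof}

\begin{lemma}\label{lem:count}
For any $g\in G$ and $k\ge1$, the element $s^mgs^n$ is good for all but at most $2k$ of the $k^2$ pairs $(m,n)$ with $0\le m,n<k$.
\end{lemma}

\begin{proof}
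For fixed $n$, the point $gs^no$ lies in at most one of the disjoint sets $s^{-m}P$. So $s^mgs^no\in P$ for at most $k$ pairs. In the same way, fixing $m$ shows that $s^{-n}g^{-1}s^{-m}o\in P$ for at most $k$ pairs.
\end{proof}

\begin{corollary}\label{cor:perturb}
Let $F=\{s^nts^m:0\le m,n\le2\}$ and $K'=K+4|s|$. For every $g\in G$ there is $f\in F$ with $\ell(gf)\ge|g|-K'$.
\end{corollary}

\begin{proof}
Since $2\cdot3<3^2$, some $s^mgs^n$ with $0\le m,n\le2$ is good. For $f=s^nts^m$, the element $gf$ is conjugate to $(s^mgs^n)t$. Lemma~\ref{lem:pp} gives $\ell(gf)\ge|s^mgs^n|-K\ge|g|-K'$.
\end{proof}

\section{Simultaneously contracting elements}\label{sec:sc}

We first show that the elements in the Ping-pong Lemma are themselves contracting. Convention~\ref{conv} remains in force.

\begin{lemma}\label{lem:contracting}
If $g$ is good, then every conjugate of $h=gt$ is contracting, with respect to any basepoint.
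\end{lemma}

\begin{proof}
We know that $\ell(h)>0$. Since $\langle uhu^{-1}\rangle o'=u\langle h\rangle u^{-1}o'$, it suffices to check the contraction condition for $Y=\langle h\rangle o'$, where $o'\in X$ is arbitrary. Put $e=d(o,o')$ and $c'=c+C$.

By Lemma~\ref{lem:pp}, the sets $h^jW$ decrease as $j$ increases. Define
\[
\nu(x)=\sup\{j\in\Z:x\in h^jW\}\in\Z\cup\{\pm\infty\}.
\]
We have $o\in W$, whereas $h^{-1}o=t^{-1}(g^{-1}o)\in t^{-1}W$ is not in $W$. Hence $\nu(h^ko)=k$ for all $k$. If $\nu(x)<j<\nu(y)$, then $h^{-j}x\notin W$ and $h^{-j}y\in hW\subseteq V$. So Lemma~\ref{lem:sets}(3), with $r=\tau+C$, yields:
\begin{equation}\label{eq:bottleneck}
\text{if $\nu(x)<j<\nu(y)$, every geodesic between $x$ and $y$ passes within $c'$ of $h^jo$.}
\end{equation}

Next we compare $\nu$ with the projection to $Y$. Suppose that $d(x,h^ko')\le d(x,Y)+1$. Then $d(x,h^ko)\le d(x,h^jo)+2e+1$ for all $j$. If $j$ is strictly between $k$ and $\nu(x)$, then \eqref{eq:bottleneck} and \eqref{eq:near} give
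\[
d(x,h^ko)\ge d(x,h^jo)+|j-k|\,\ell(h)-2c',
\]
so $|j-k|\,\ell(h)\le2c'+2e+1$. It follows that $\nu(x)$ is finite and
\[
|\nu(x)-k|\le M:=1+(2c'+2e+1)/\ell(h).
\]

Finally, a geodesic $\gamma$ with $d(\gamma,Y)>c'+e$ stays more than $c'$ away from every $h^jo$. By \eqref{eq:bottleneck}, the values of $\nu$ on $\gamma$ differ by at most $1$. Its projection to $Y$ therefore has diameter at most $(2M+1)\,d(o',ho')$.
\end{proof}

Now let $G$ act with contracting property on geodesic spaces $X_1,\dots,X_q$. A subscript $i$ refers to the action on $X_i$, and $\SC(G)$ is the set of elements that are contracting in all $q$ actions.

\begin{proposition}\label{prop:sc}
There are a finite set $F\subseteq G$ and a constant $K'$ with the following property. For every $g\in G$ there is $f\in F$ such that $gf\in\SC(G)$ and $\ell_i(gf)\ge|g|_i-K'$ for $i=1,\dots,q$.
\end{proposition}

\begin{proof}
Choose $s_i,t_i,K_i$ for each action as in Convention~\ref{conv}, and put $k=2q+1$. Let $F$ consist of the products
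\[
f=f_1\cdots f_q,\qquad f_i=s_i^{n_i}t_is_i^{m_i},\qquad 0\le m_i,n_i<k.
\]
For each $i$, a cyclic permutation shows that $gf$ is conjugate to $g_it_i$, where
\[
g_i=s_i^{m_i}\,(f_{i+1}\cdots f_q\;g\;f_1\cdots f_{i-1})\,s_i^{n_i}.
\]
The bracket does not depend on $(m_i,n_i)$. By Lemma~\ref{lem:count}, $g_i$ fails to be good in $X_i$ for a proportion at most $2/k$ of all choices of the $2q$ exponents. As $2q/k<1$, some choice makes $g_i$ good in $X_i$ for every $i$.

For this choice, $gf\in\SC(G)$ by Lemma~\ref{lem:contracting}, and $\ell_i(gf)\ge|g_i|_i-K_i$ by Lemma~\ref{lem:pp}. Since $g_i=ugv$ with $u,v$ in a finite set independent of $g$, the difference $|g|_i-|g_i|_i$ is bounded uniformly in $g$.
\end{proof}

\begin{remark}
In particular $\SC(G)\neq\varnothing$, which is \cite[Proposition 4.2]{WXY} for $q=2$ and part of \cite[Theorem 1.4]{CW25} in general. The perturbing set in \cite[Corollary 4.8]{WXY} is smaller than ours and is itself contained in $\SC(G)$. Neither feature is needed for rigidity.
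\end{remark}

\section{Marked length spectrum rigidity}\label{sec:rigidity}

Let $G$ act with contracting property on geodesic spaces $(X_1,d_1)$ and $(X_2,d_2)$, with basepoints $o_1$ and $o_2$. Moving $o_i$ changes the distances $d_i(go_i,ho_i)$ by a bounded amount, so the choice of basepoints does not affect the statements below.

\begin{theorem}\label{thm:main}
If $\ell_1=\ell_2$ on $G$, then
\[
\sup_{g,h\in G}|d_1(go_1,ho_1)-d_2(go_2,ho_2)|<\infty.
\]
Thus $go_1\mapsto go_2$ is well defined up to a bounded error and is a rough isometry. If both actions are cobounded, there is a coarsely $G$-equivariant rough isometry $X_1\to X_2$.
\end{theorem}

We obtain it from the quantitative statement.

\begin{theorem}\label{thm:ineq}
Let $\lambda_1,\lambda_2\ge0$, and suppose that $\lambda_1\ell_2\le\ell_1\le\lambda_2\ell_2$ on $G$, or merely on $\SC(G)$. Then there is $L\ge0$ such that
\[
\lambda_1d_2(go_2,ho_2)-L\le d_1(go_1,ho_1)\le\lambda_2d_2(go_2,ho_2)+L\qquad\text{for all }g,h\in G.
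\]
\end{theorem}

\begin{proof}
There are a finite set $F$ and a constant $K'$ such that, for each $g\in G$ and $i\in\{1,2\}$, some $f_i\in F$ satisfies $|g|_i\le\ell_i(gf_i)+K'$ and the assumed inequalities hold at $gf_i$. If they are assumed on $G$, this is Corollary~\ref{cor:perturb} applied to each action separately. If they are assumed only on $\SC(G)$, it is Proposition~\ref{prop:sc}.

Let $R=\max\{|f|_i:f\in F,\ i=1,2\}$. By \eqref{eq:stable}, $\ell_i(gf)\le|g|_i+R$ for all $f\in F$. Hence
\begin{align*}
|g|_1&\le\ell_1(gf_1)+K'\le\lambda_2\ell_2(gf_1)+K'\le\lambda_2|g|_2+\lambda_2R+K',\\
\lambda_1|g|_2&\le\lambda_1\ell_2(gf_2)+\lambda_1K'\le\ell_1(gf_2)+\lambda_1K'\le|g|_1+R+\lambda_1K'.
\end{align*}
Apply these to $g^{-1}h$, noting that $d_i(go_i,ho_i)=|g^{-1}h|_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:ineq} with $\lambda_1=\lambda_2=1$ bounds the supremum by a constant $L$. In particular, $go_1=ho_1$ implies $d_2(go_2,ho_2)\le L$.

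Suppose that $X_i=N_D(Go_i)$ for $i=1,2$. For $x\in X_1$, choose $g_x\in G$ with $d_1(x,g_xo_1)\le D+1$, and set $\rho(x)=g_xo_2$. Then $\rho$ changes distances by at most $L+2D+2$, and
\[
d_2(\rho(gx),g\rho(x))\le d_1(g_{gx}o_1,gg_xo_1)+L\le L+2D+2.
\]
So $\rho$ is coarsely equivariant. Its image is then coarsely dense in $Go_2$, hence in $X_2$, and $\rho$ is a rough isometry.
\end{proof}

\begin{remark}
When $\ell_1\le\lambda_2\ell_2$ holds on all of $G$, the upper bound in Theorem~\ref{thm:ineq} uses the contracting property of $X_1$ only. The second action may then be any isometric action on a metric space.
\end{remark}

\end{document}
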